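\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[left=3cm,top=3cm,right=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Vertex-pursuit in planar directed graphs]{Vertex-pursuit in planar directed graphs:\\ the cop number is unbounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three cops can capture a robber on any connected planar graph. We show that no constant number of cops suffices once the edges have directions: for every large $n$, there is a strongly connected planar digraph of order $n$ and maximum degree $3$ with cop number $\Omega(\sqrt{\log n})$. The same bound holds for planar Eulerian digraphs of maximum degree $4$. This answers a question of Loh and Oh, whose lower bound of $4$ was the best known, and solves a problem of Bonato and Mohar. It follows that the strongly connected digraphs over a minor-closed class of graphs have bounded cop number if and only if the class has bounded treewidth. The proof rests on a source-to-sink pursuit game played in planar directed acyclic graphs.
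\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many of the networks in which one would like to intercept an intruder are directed. Traffic in a city centre follows one-way streets, and orders in a hierarchical organization travel down a chain of command. Bonato, Mitsche, and Pra\l{}at~\cite{BMP} studied interception in directed acyclic graphs, or \emph{DAGs}, by means of the game Seepage~\cite{CFFMN}, in which an intruder tries to get from a source to a sink while agents block vertices ahead of him. They proposed networks with directed cycles as a next step. The agents in Seepage may act anywhere. In a street network they must obey the same directions as the intruder, and the network itself is planar. How many agents are needed then?

The standard model for this question is the game of Cops and Robbers~\cite{NW,Q1}. A team of \emph{cops} and a single \emph{robber} occupy vertices and take turns moving along edges, in full view of each other. The \emph{cop number} is the least number of cops who can force a capture. A founding result of the subject, due to Aigner and Fromme~\cite{AF}, is that connected planar graphs have cop number at most $3$. The cop number is also bounded on each fixed surface~\cite{Q2}, and in each class that excludes a minor~\cite{andreae}. All of these results use the fact that one cop can guard a shortest path by walking back and forth along it, which he cannot do in a digraph.

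The systematic study of the game on strongly connected digraphs began with Frieze, Krivelevich, and Loh~\cite{FKL}. Loh and Oh~\cite{LO} showed that $O(\sqrt n)$ cops suffice on a strongly connected planar digraph of order $n$, and constructed one on which three cops lose. They singled out as the main open question whether some constant number of cops always suffices. The question was raised again by Khatri et al.~\cite{khatri}, who proved that two cops suffice in the outerplanar oriented case. The survey of Bonato and Mohar~\cite{BM} closes with the problem of deciding whether there are planar \emph{Eulerian} digraphs with arbitrarily large cop number. Constant bounds are known for several Eulerian families~\cite{GHKMR,HM}; for example, $319$ cops suffice on a toroidal grid in which every row and column is a directed cycle. To our knowledge, no strongly connected planar digraph was known to require five cops.

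We settle both questions by constructing planar digraphs, Eulerian or of maximum degree $3$, with arbitrarily large cop number. Most of the work concerns a source-to-sink game as in Seepage, but with walking cops. We build planar DAGs, called routers, which the robber can cross against $k$ cops while choosing where to come out. Two routers joined in a ring then let him run forever.

The strategy has two cases. If every cop is directly behind the robber, then he takes a shortest path and nobody can overtake him. Otherwise he singles out a cop who is somewhere else. On a coarse scale he plays against that cop alone, and keeps him at a distance. Each junction on the coarse scale is a smaller router, in which he deals with the remaining cops by induction. From Loh and Oh~\cite{LO} we take the device of long one-way paths, which keep a cop who enters them out of play. Evasion on a hierarchy of scales is familiar from the Angel problem~\cite{BL} and from the fast robber on the grid~\cite{BBNS}, although our robber has no advantage in speed.

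Routers are defined in Section~\ref{sec:definitions}, and the results are stated in Section~\ref{sec:main}. Section~\ref{sec:dags} contains the construction of routers, and Section~\ref{sec:strong} treats strongly connected digraphs. All digraphs are finite, and all paths, cycles, and distances are directed. The \emph{degree} of a vertex counts both its incoming and its outgoing arcs. For more on vertex-pursuit games, see~\cite{BN}.

\section{Definitions}\label{sec:definitions}

We write $|D|$ for the order of a digraph $D$. An \emph{oriented graph} is a digraph with no loops and at most one arc between any two vertices. A digraph is \emph{Eulerian} if it is strongly connected and each vertex has equal in- and out-degree.

The game on $D$ is played as follows. The cops choose their vertices, and then the robber chooses his. The two sides now alternate, starting with the cops. In a move of the cops, each of them follows an arc or passes; the robber has the same options. He is \emph{captured} if he ever shares a vertex with a cop. The cop number $c(D)$ is the least number of cops who can force a capture. After the first move of the cops, we divide the play into \emph{steps}, each consisting of a move of the robber and the reply of the cops. Positions are always examined between steps, so that the robber is about to move.

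The \emph{fan} $T(v)=T_D(v)$ of a vertex $v$ consists of $v$ and all vertices that can be reached from $v$ by a path on which every vertex after $v$ has in-degree $1$. Thus, $T(v)$ can be entered only through $v$. The robber is \emph{clear} of a set of cops if none of them is in the fan of his current vertex. When the set is not specified, we mean all the cops.

\begin{observation}\label{obs}
\leavevmode
\begin{itemize}
\item[(i)] If the robber walks along a path of length $t$ without passing, then a cop who starts at distance more than $t$ from the end of the path does not capture him during these $t$ steps.
\item[(ii)] If the robber is clear at $v$ and $T(v)$ spans no cycle, then he can walk without passing to any vertex of $T(v)$, remaining clear throughout.
\end{itemize}
\end{observation}

\begin{proof}
For (i), a cop who captures in step $i$ has reached, in at most $i$ moves, a vertex within distance $t-i$ of the end. For (ii), if $w\in T(v)$ is an out-neighbour of $v$, then $T(w)\subseteq T(v)\setminus\{v\}$, and no cop can reach this set in one move. Now repeat the argument at $w$.
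\end{proof}

\subsection{Routers}

Let $R$ be a DAG, let $s$ be a source of $R$, and let $B$ be a set of sinks. Form $R+s^-$ by adding a new vertex $s^-$ and an arc from $s^-$ to $s$. The \emph{crossing game} from $s$ to $B$ is played on $R+s^-$. The robber starts on $s$, and the cops start on any vertices outside $T(s)$; those on $s^-$ represent cops who are following him. The robber moves first and may not pass. He wins if he completes a step on a vertex of $B$ without having been captured. Since $R$ is acyclic, the game lasts fewer than $|R|$ steps.

\begin{definition}\label{def:router}
Let $k\ge0$. A \emph{$k$-router} is a DAG $R$ of maximum degree at most $3$, with $3\cdot2^k$ distinguished sources, the \emph{inputs}, and $3\cdot 2^k$ distinguished sinks, the \emph{outputs}, such that the following hold.
\begin{itemize}
\item[(R1)] $R$ is drawn without crossings in a rectangle, with the inputs on the top side and the outputs on the bottom side. Inputs have degree at most $2$, and outputs have degree $1$. We divide the inputs, and also the outputs, into a left, a middle, and a right \emph{block} of $2^k$ consecutive vertices.
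\item[(R2)] There is a path from every input to every output.
\item[(R3)] For every input $s$ and every output block $B$, the robber wins the crossing game from $s$ to $B$ against at most $k$ cops.
\end{itemize}
\end{definition}

A router may have other sources and sinks. A vertex in the fan of an input cannot be reached from any other input. Hence, by (R2), \emph{the fan of an input contains no output}. We will use this fact several times.

\section{Main results}\label{sec:main}

We state the result for DAGs first, and then its consequences for the cop number.

\subsection{Planar DAGs}

\begin{theorem}\label{thm:router}
For every $k\ge0$, there is a $k$-router of order at most $2^{2k^2+O(k+1)}$.
\end{theorem}

Theorem~\ref{thm:router} says in particular that $k$ cops cannot separate the left side of a router from the right side. The robber can get from the leftmost input to the right block, and from the rightmost input to the left block, even if the cops know his destination and are waiting for him.

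\subsection{Strongly connected planar digraphs}

Our main result is the following.

\begin{theorem}\label{thm:main}
There is a constant $\gamma>0$ such that the following hold for all sufficiently large $n$.
\begin{itemize}
\item[(i)] There is a strongly connected planar oriented graph of order $n$ and maximum degree $3$ with cop number at least $\gamma\sqrt{\log n}$.
\item[(ii)] There is an Eulerian planar oriented graph of order $n$ and maximum degree $4$ with cop number at least $\gamma\sqrt{\log n}$.
\end{itemize}
\end{theorem}

Part (i) answers the question of~\cite{LO}, and part (ii) solves the problem of~\cite{BM}. Neither degree bound can be lowered, since that would leave only directed cycles, on which two cops win. The theorem also determines what survives of Andreae's theorem on excluded minors~\cite{andreae} in the directed setting.

\begin{corollary}\label{cor:minor}
Let $\mathcal C$ be a minor-closed class of graphs. The strongly connected digraphs whose underlying graphs lie in $\mathcal C$ have bounded cop number if and only if $\mathcal C$ has bounded treewidth.
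\end{corollary}

\section{Proofs for planar DAGs}\label{sec:dags}

We begin by showing that a router can be used inside a larger digraph. Suppose that a router $R$ of order $N$ is a subdigraph of $D$. An \emph{approach} is a path of length $N$ that ends at an input of $R$, and whose other vertices lie outside $R$ and have in- and out-degree $1$ in $D$. We say that $R$ is \emph{well placed} in $D$ if the following hold.
\begin{itemize}
\item[(W1)] Every arc of $D$ that is not in $R$ but has an end in $R$ either goes from an output to a vertex outside $R$, or is the last arc of an approach.
\item[(W2)] For every output $t$, the set $T_D(t)\setminus\{t\}$ meets neither $R$ nor any approach.
\end{itemize}
In this case an input has the same fan in $D$ as in $R$. Moreover, distinct outputs $t,t'$ have disjoint fans in $D$. Otherwise, tracing the unique incoming arcs backwards from a common vertex would place one of $t,t'$ in the fan of the other, contrary to (W2).

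\begin{lemma}\label{lem:transfer}
Let $R$ be a $k$-router of order $N$ that is well placed in $D$, and let $B$ be an output block. Suppose that the robber is on an input $s$ of $R$ and is clear of a given set of at most $k$ cops. Then in fewer than $N$ steps, moving within $R$ and without being captured by these cops, he can reach a vertex of $B$ and be clear of them there.
\end{lemma}

\begin{proof}
We assign \emph{shadows} in $R+s^-$ to the given cops. A cop in $R$ has his own vertex as his shadow. A cop outside $R$ on an approach to an input $s'$ has shadow $s'$ if $s'\ne s$, and shadow $s^-$ if $s'=s$. A cop in the fan of an output $t$ has shadow $t$. The other cops get no shadow. Since the robber is clear, and $T(s)$ contains no output and no other input, all shadows start outside $T(s)$.

The shadow of a cop on an approach waits until the cop arrives at the input. At that moment it is either there already or moves from $s^-$ to $s$. While a cop is in $R$, his shadow copies his moves. A shadow on an output stays there for good. A cop who has left $R$, or who starts outside $R$ and the approaches, must run through a whole approach to enter $R$, and cannot do so in fewer than $N$ moves. Hence, during the first $N-1$ steps the shadows move legally, and every cop in $R$ stands on his shadow. Since the fan of an output $t$ can be entered only through $t$, every cop in $T_D(t)$ has shadow $t$.

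The robber plays his winning strategy from (R3) against the shadows. He is not captured, and after fewer than $N$ steps he is on some $t\in B$ that carries no shadow. None of the given cops is then in $T_D(t)$.
\end{proof}

We next describe the coarse structure on which the robber evades one cop. Fix $p\ge3$, and let
$$
q=2p+1,\qquad h=16q+8,\qquad \eps=\frac1{h+2}.
$$
The \emph{frame} $F_p$ is a DAG with lengths on its arcs. Its \emph{nodes} are the pairs of integers $(i,z)$ with $1\le i\le q$, $0\le z\le h+1$, and $i\equiv z\pmod 2$. We call $i$ the \emph{lane} and $z$ the \emph{level} of the node. There are two kinds of arcs:
\begin{itemize}
\item for $0\le z\le h-1$, a \emph{rung} from $(i,z)$ to each of the nodes $(i\pm1,z+1)$ that exists;
\item for $1\le z\le h-1$, a \emph{lane arc} from $(i,z)$ to $(i,z+2)$.
\end{itemize}
The $p$ nodes on level $0$ are the \emph{entries}. Each lane has exactly one node on level $h$ or $h+1$, its \emph{terminal}. Placing $(i,z)$ at the point $(i,-z)$ gives a plane drawing, part of a triangular lattice, with all arcs pointing downwards.

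Rungs have length $8$. Lane arcs have length $6$, with the following exceptions. Let $i_1,\dots,i_{2q}$ be the sequence $1,2,\dots,q,q,q-1,\dots,1$, and let $z_m\in\{8m,8m+1\}$ have the same parity as $i_m$. The node $(i_m,z_m)$ is the $m$th \emph{booster}. The two lane arcs
$$
(i_m,z_m)\to(i_m,z_m+2)\to(i_m,z_m+4)
$$
are \emph{fast}, and have length $1$; see Figure~\ref{fig:frame}. They are the only fast arcs that begin on levels $8m,\dots,8m+7$.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[x=1.5cm,y=-0.75cm]
\draw (1,1)--(1,5) (3,1)--(3,5) (4,0)--(4,4);
\draw (2,0)--(1,1)--(2,2)--(1,3)--(2,4)--(1,5);
\draw (2,0)--(3,1)--(2,2)--(3,3)--(2,4)--(3,5);
\draw (4,0)--(3,1)--(4,2)--(3,3)--(4,4)--(3,5);
\draw[line width=2.2pt] (2,0)--(2,4);
\foreach \i/\z in {1/1,1/3,1/5,2/0,2/2,2/4,3/1,3/3,3/5,4/0,4/2,4/4}
  \node[circle,fill,inner sep=1.8pt] at (\i,\z) {};
\node[above=2pt] at (2,0) {$r$};
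\node[above=3pt] at (3,1) {$u$};
\node[below=2pt] at (3,5) {$u'$};
\end{tikzpicture}
\end{center}
\caption{Part of the frame near a booster $r$. All arcs point downwards. The two thick arcs have length $1$, the other vertical arcs have length $6$, and the slanted arcs have length $8$.}\label{fig:frame}
\end{figure}

Write $\ell(ry)$ for the length of the arc $ry$, and regard each arc as a one-way segment of that length. For points $x,x'$ of the frame, possibly in the interiors of arcs, let $\rho(x,x')$ be the length of a shortest directed route from $x$ to $x'$, or $\infty$ if there is none.

In the \emph{frame game}, a position is a pair $(r,x)$, where the robber is on the node $r$ and a single cop is at the point $x$. In one turn the robber traverses an arc $ry$, and the cop moves to any point $x'$ with
$$
\rho(x,x')\le \ell(ry)+\eps.
$$
The extra $\eps$ will pay for the time the robber spends on the other cops. For a node $r$ on level $z$, let $\mu(r)=1-z\eps$, so that $\eps\le\mu(r)\le1$. The position $(r,x)$ is \emph{safe} if
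$$
\rho(x,r)>\mu(r),
$$
and the arc $ry$ is \emph{open} in this position if
$$
\rho(x,y)>\ell(ry)+\mu(r).
$$
If the robber traverses an open arc, then $\rho(x',y)>\mu(r)-\eps\ge\mu(y)$, and so the new position is safe.

The next lemma shows that, after the first turn, the cop cannot push the robber sideways against his will.

\begin{lemma}\label{lem:open}
Let $(r,x)$ be a safe position in which $r$ is not a terminal.
\begin{itemize}
\item[(i)] If $r$ is an entry, then one of the two rungs leaving $r$ is open.
\item[(ii)] Otherwise, the lane arc leaving $r$ is open, or every rung leaving $r$ is open.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r=(i,z)$. If $z=0$, then $r$ is the only point from which both $(i-1,1)$ and $(i+1,1)$ can be reached. Since $x\ne r$, part (i) follows.

For (ii), let $v=(i,z+2)$, and suppose that $rv$ is not open. Then
$$
\rho(x,v)\le\ell(rv)+\mu(r)\le7.
$$
A shortest route from $x$ to $v$ cannot end with the whole arc $rv$, because the position is safe. It cannot end with a whole rung, because rungs have length $8$. Hence, either $x=v$ or $x$ is interior to an arc entering $v$. In both cases no node on level $z+1$ can be reached from $x$, and so every rung leaving $r$ is open.
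\end{proof}

The cop might still hope to run alongside the robber and close every rung on one side. The boosters prevent this.

\begin{lemma}\label{lem:booster}
Let $r=(i,z)$ be a booster, let $i'$ be a lane adjacent to $i$, and put $u=(i',z+1)$ and $u'=(i',z+5)$. If $(r,x)$ is safe and $\rho(x,u)<\infty$, then
$$
\rho(x,u')>10+\mu(r).
$$
\end{lemma}

\begin{proof}
Suppose that some route $P$ from $x$ to $u'$ has length at most $10+\mu(r)\le11$. Let $w=x$ if $x$ is a node, and let $w$ be the head of the arc containing $x$ otherwise. Since $u$ can be reached from $x$, it can be reached from $w$. Therefore, either $w=u$ or the level of $w$ is at most $z$. The part $P'$ of $P$ from $w$ onwards is a path in the frame with at most one rung.

If $P'$ has no rung, or its rung ends on a level at most $z+1$, then $P'$ finishes with the two lane arcs from $u$ to $u'$. Neither is fast, so $P$ has length at least $12$, a contradiction.

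Otherwise, the rung begins on level $z+2$ or $z+4$, in a lane $j=i'\pm1$. The node $w$ then lies in lane $j$, so $w\neq u$, and $P'$ passes through $(j,z)$. From there it uses one rung and two lane arcs, each in lane $j$ or lane $i'$. If $j\ne i$, then these three arcs have total length $20$. If $j=i$, then $(j,z)=r$, and $P$ has length at least $\rho(x,r)+10>10+\mu(r)$. Both are contradictions.
\end{proof}

\begin{lemma}\label{lem:steer}
Let $1\le a<q$. From any safe position in which he is on an entry, the robber can reach the terminal of lane $a$ or of lane $a+1$ using only open arcs.
\end{lemma}

\begin{proof}
The robber leaves the entry by an open rung. From then on, in lane $i$, his \emph{preferred} rung is the one leading to lane $i+1$ if $i\le a$, and to lane $i-1$ if $i\ge a+1$. He takes the preferred rung if it is open, and the lane arc otherwise. By Lemma~\ref{lem:open}, he uses only open arcs, and so every position is safe. Once he is in lane $a$ or $a+1$ on a positive level, he stays in these two lanes until he reaches a terminal. It remains to show that he gets there.

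Suppose that he arrives at a booster $r=(i,z)$, with the cop at $x$. We claim that he takes a preferred rung at one of $r$, $(i,z+2)$, and $r'=(i,z+4)$. Define $u$ and $u'$ as in Lemma~\ref{lem:booster}, on the preferred side, and assume that he reaches $r'$ along the two fast arcs. Then $ru$ was not open, so $\rho(x,u)<\infty$. In these two turns the cop has moved at most $2+2\eps$, to a point $x'$. By Lemma~\ref{lem:booster},
$$
\rho(x',u')>8+\mu(r)-2\eps\ge8+\mu(r').
$$
Thus, the rung $r'u'$ is open, which proves the claim.

After his first turn the robber is on level $1$, above all boosters. If he is in a lane $m<a$, above the $m$th booster, then by the claim he enters lane $m+1$ on a level at most $z_m+5\le8m+6$. This is above the $(m+1)$st booster. By induction, he reaches lane $a$. If he is in a lane greater than $a+1$, then the same argument applies to the boosters numbered $q+1,\dots,2q$, which lie in lanes $q,\dots,1$, and shows that he reaches lane $a+1$.
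\end{proof}

We can now carry out the induction.

\begin{proof}[Proof of Theorem~\ref{thm:router}]
For $k=0$, take a binary tree with three leaves directed towards its root, a binary tree with three leaves directed away from its root, and an arc from the first root to the second. This is a $0$-router of order $10$.

Suppose that $R$ is a $k$-router of order $N$. Let $p=3\cdot2^{k+1}$, take the frame $F_p$, and put
$$
Q=N/\eps=(h+2)N.
$$
We construct a DAG $R^*$ as follows. Each entry of the frame remains a single vertex. Every other node $r$ is replaced by a copy $R_r$ of $R$, drawn in a small rectangle around $r$. The arcs of the frame arriving at $r$ from the upper left, from above, and from the upper right are assigned the left, middle, and right input blocks of $R_r$, respectively. The arcs leaving $r$ are assigned output blocks in the same way. Some blocks remain unused.

If $r$ is not an entry, then the arc $ry$ is replaced by $2^k$ disjoint paths of length $Q\ell(ry)$, which join its output block in $R_r$ to its input block in $R_y$ in left-to-right order. If $r$ is an entry, then $ry$ is replaced by a single path of length $Q\ell(ry)$ from $r$ to one vertex of its input block in $R_y$. We call all of these paths \emph{tracks}.

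The inputs of $R^*$ are the $p$ entries. For $b=1,2,3$, the $b$th output block of $R^*$ is the union of the middle output blocks of the copies at the terminals of lanes $2b-1$ and $2b$. Nothing is drawn directly below a terminal, so these outputs can be pulled down to the bottom of an enclosing rectangle. The digraph $R^*$ is acyclic, and each input or output of a copy gains at most one arc. Hence, $R^*$ has maximum degree at most $3$ and satisfies (R1). In the frame, every entry has a path to every terminal: use rungs to reach the required lane, and then follow it. Together with (R2) for $R$, this gives (R2) for $R^*$.

\medskip

We now verify (R3). Fix an input $s$ of $R^*$ and let $B$ be the $b$th output block. Consider the crossing game on $D=R^*+s^-$ against at most $k+1$ cops.

Suppose first that every cop starts on $s^-$. The robber chooses $t\in B$ and follows a shortest path from $s$ to $t$. The distance from $s^-$ to $t$ is one more than the length of this path, so he wins by Observation~\ref{obs}(i).

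Suppose now that some cop starts in $R^*$. Call one such cop \emph{special}, and call the others, of whom there are at most $k$, \emph{ordinary}. Every copy $R_r$ is well placed in $D$. Indeed, all tracks are longer than $N$, and the fan of an output of $R_r$ is either a single vertex, or a track together with the fan of an input of a later copy.

Define a map $\pi$ from the vertices of $R^*$ to the points of the frame. It fixes the entries, sends all of $R_r$ to $r$, and sends the vertex at distance $j$ along a track for $ry$ to the point at distance $j/Q$ along $ry$. In $j$ moves, the image of the special cop travels a distance of at most $j/Q$. His initial image $x$ is not $s$, and no arc of the frame enters $s$. Thus, $\rho(x,s)=\infty$ and the position $(s,x)$ is safe.

The robber follows the strategy of Lemma~\ref{lem:steer}, with $a=2b-1$, against the image of the special cop. Before each turn of the frame game he maintains the following property, which holds at the start.
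\begin{quote}
The robber is on the entry $r=s$ or on an input of a copy $R_r$. He is clear of the ordinary cops. If $x$ is the image of the special cop, then $(r,x)$ is safe.
\end{quote}

Suppose that $r$ is not a terminal, and that the strategy selects the open arc $ry$. If $r\ne s$, then the robber applies Lemma~\ref{lem:transfer} to $R_r$, the ordinary cops, and the output block assigned to $ry$. In fewer than $N$ steps he reaches the first vertex of a track for $ry$, and is clear of the ordinary cops. If $r=s$, then he is in this situation already. He now walks to the end of the track, which is an input of $R_y$. By Observation~\ref{obs}(ii), he remains clear of the ordinary cops.

We check that the special cop does not capture him. While the robber crosses $R_r$, the image of this cop travels less than $N/Q=\eps$. Since $\rho(x,r)>\mu(r)\ge\eps$, the cop stays out of $R_r$. When the robber is on the first vertex of the track, the image $x_1$ of the special cop satisfies
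$$
\rho(x_1,y)>\ell(ry)+\mu(r)-\eps\ge\ell(ry).
$$
The cop is therefore at distance more than $Q\ell(ry)$ from the end of the track, and Observation~\ref{obs}(i) applies.

The whole passage takes at most $N+Q\ell(ry)$ steps, in which the image of the special cop travels at most $\ell(ry)+\eps$. This is a legal turn of the frame game. The new position is safe, and the property is maintained.

By Lemma~\ref{lem:steer}, the robber eventually reaches an input of $R_r$, where $r$ is the terminal of lane $2b-1$ or $2b$. One more application of Lemma~\ref{lem:transfer} brings him to the middle output block of $R_r$, which is part of $B$. As before, the special cop cannot enter $R_r$ during this time. Thus, (R3) holds, and $R^*$ is a $(k+1)$-router.

\medskip

Finally, we estimate the order. The frame has $O(p^2)$ nodes and arcs, and each arc gives at most $p$ tracks of length at most $8Q=O(pN)$. Hence, $|R^*|=O(p^4N)\le A\,16^kN$ for an absolute constant $A$. The $k$-router that we obtain has order at most $10A^k2^{2k(k-1)}$, as required.
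\end{proof}

\section{Proofs for strongly connected planar digraphs}\label{sec:strong}

Fix $k\ge1$. Let $R$ and $R'$ be disjoint copies of the $k$-router of Theorem~\ref{thm:router}, and let $N$ be their order. For each $j$, join the $j$th output of $R$ to the $j$th input of $R'$, and the $j$th output of $R'$ to the $j$th input of $R$, by a new path of length $N+1$, again called a track. The resulting oriented graph $D$ can be drawn on an annulus, so it is planar. It has maximum degree $3$, and both routers are well placed in it. In this section all fans are taken in $D$.

By (R2), all inputs and tracks lie in one strong component $G$ of $D$. Every walk from one input to another lies in $G$, and
$$
|G|\le(2+6\cdot2^k)N\le2^{2k^2+O(k)}.
$$

Suppose that the robber plays in $D$ against at most $k$ cops, and is clear on an input of one router. By Lemma~\ref{lem:transfer} and Observation~\ref{obs}(ii), in at most $2N$ steps he can reach an input of the other router, without being captured, and be clear there. We call this a \emph{stage}. During a stage he stays in $G$.

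To treat both parts of Theorem~\ref{thm:main} together, we show that long additional paths are of no use to the cops. An \emph{ear} is a path with both ends in $G$ whose internal vertices are new.

\begin{lemma}\label{lem:ears}
Let $H$ be obtained from $G$ by adding any number of internally disjoint ears, each of length at least $4N+1$. Then $c(H)>k$.
\end{lemma}

\begin{proof}
Against $k$ cops, the robber begins each stage on an input $s$ with the following property.
\begin{itemize}
\item[$(*)$] No cop is in $T(s)$. Every cop in the interior of an ear that ends in $T(s)$ is at distance more than $2N$ from the end of that ear.
\end{itemize}

The $3\cdot2^k>k$ outputs of $R$ have disjoint fans. Once the cops are placed, there is therefore an output $t$ such that $T(t)$ contains no cop, and no ear with a cop in its interior ends in $T(t)$. The robber starts on the input $s$ at the end of the track from $t$. Since $T(s)\subseteq T(t)\setminus\{t\}$, property $(*)$ holds after the first move of the cops.

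Suppose that $(*)$ holds. The cops inside ears that end in $T(s)$ cannot reach $G$ in the next $2N$ steps, and the robber ignores them. He gives every other cop a shadow in $G$. A cop in $G$ has his own vertex as his shadow, and the shadow copies his moves. A cop inside an ear has its last vertex as his shadow, which waits there until he arrives. If a cop enters an ear during the stage, then his shadow stops moving; he cannot come out before the stage is over. The shadows start outside $T(s)$ and move legally, and every cop in $G$ stands on his shadow.

The robber plays one stage against the shadows. He is not captured, and he arrives at an input $s'$ of the other router with no shadow in $T(s')$. In particular, no cop is in $T(s')$. Consider a cop who is now inside an ear ending in $T(s')$. Suppose that he has been there since the stage began. He was not ignored, because $T(s)$ and $T(s')$ are disjoint, and so his shadow is in $T(s')$, which is impossible. Hence, he entered the ear during the stage, and his distance from its end is at least $4N+1-2N>2N$. Thus, $(*)$ holds for $s'$, and the robber can continue forever.
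\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $(4N+1)|G|\le2^{4k^2+O(k)}$. For a suitable constant $\gamma>0$ and all large $n$, we may therefore choose $k\ge\gamma\sqrt{\log n}$ such that $(4N+1)|G|\le n$. In both parts we add long ears to $G$. The result is a strongly connected oriented graph, and its cop number exceeds $k$ by Lemma~\ref{lem:ears}.

For (i), take an arc between two internal vertices of one of the tracks joining $R$ to $R'$. Next to it, add an ear with the same ends and with $n-|G|\ge4N$ internal vertices. The resulting digraph is planar, has order $n$, and has maximum degree $3$.

For (ii), fix a plane drawing of $G$. Since $G$ is strongly connected and has maximum degree $3$, each vertex has in- and out-degree $1$, or is a \emph{merge} with in-degree $2$ and out-degree $1$, or is a \emph{fork} with in-degree $1$ and out-degree $2$. By (R2), there is at least one merge. Call the angle between two consecutive arcs at a vertex \emph{inward} if both arcs enter the vertex, and \emph{outward} if both leave it. Each merge has exactly one inward angle, each fork has exactly one outward angle, and there are no other angles of these two kinds.

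As we go around a face, the direction of the boundary arcs reverses precisely at the inward and outward angles. These angles therefore alternate. From each inward angle, draw an ear inside the face, close to its boundary, to the next outward angle. The ears in a face follow disjoint stretches of the boundary, and so they do not cross. Every merge gains one outgoing arc, and every fork gains one incoming arc. The resulting digraph is planar and Eulerian, with maximum degree $4$. If all ears have length $4N+1$, then its order is at most $(4N+1)|G|\le n$. We lengthen one ear to make the order exactly $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minor}]
Robertson and Seymour~\cite{RS} proved that the graphs excluding a fixed planar graph as a minor have bounded treewidth. Hence, if $\mathcal C$ has unbounded treewidth, then it contains all planar graphs, and Theorem~\ref{thm:main} applies.

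The converse is a standard argument. Take a tree decomposition of width $w$ of the underlying graph, and let $w+1$ cops occupy a bag $X$. The robber lies in one branch of the decomposition at $X$; let $Y$ be the neighbouring bag in that branch. One cop stays on each vertex of $X\cap Y$, which confines the robber to the branch. By strong connectivity, the other cops can walk to the vertices of $Y\setminus X$. The robber is now captured or confined to a smaller branch, and repeating this step ends the game.
\end{proof}

\section{Further directions}\label{sec:directions}

We have not determined the order of growth. By Theorem~\ref{thm:main} and~\cite{LO}, the largest cop number of a strongly connected planar digraph of order $n$ lies between $\Omega(\sqrt{\log n})$ and $O(\sqrt n)$. Our induction gains only one cop on each scale, because all cops but one may follow directly behind the robber, and he can never shake them off. It would be interesting to know whether such followers can be used to give a polylogarithmic upper bound.

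The construction depends on paths of very different lengths, and it says little about more homogeneous digraphs. Is the cop number bounded over all Eulerian orientations of toroidal grids, as it is for the orientations treated in~\cite{GHKMR}? Finally, in the spirit of~\cite{BMP}, one may ask about typical networks. If the edges of the $n\times n$ grid are oriented independently and uniformly at random, does the cop number of the largest strong component stay bounded with probability tending to one?

\end{document}
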